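\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\sect}{\par\bigskip\stepcounter{section}\setcounter{equation}{0}{\bf \arabic{section}.}\ }
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf On the dynamics generated by squared primary constraints\\
and the spectrum of the particle with curvature and torsion}

\vskip1cm
{\bf Abstract}
\end{center}

For all Lagrangians linear in the highest derivative, or in the length of its
projection, a necessary and sufficient condition is obtained for a solution to
survive the squaring of the primary constraints. Squaring can destroy all the
nontrivial solutions. For the relativistic particle with curvature and torsion,
contrary to an earlier claim, it destroys none, but it adds the solutions of a
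second model. The squared system of this particle is integrated in every
space-time dimension $D\geq 3$ and its classical spectrum is found exactly. For
$D\geq4$ the Regge trajectory is replaced by an explicitly given region of masses
and spins.

\sect
The constraints of a generalized Hamiltonian system [1, 2] can be written in many
ways, and in practice one often squares them to get rid of radicals.
Nesterenko [3] asked whether this is legitimate. He considered the relativistic
particle with curvature and torsion for $D=3$ and drew two conclusions: squaring
removes one of the two branches of the Regge trajectory, and it amounts to
replacing the torsion in the action by its absolute value.

In the present paper this example is replaced by a general criterion, and the
example itself is solved in all dimensions. The warning of [3] proves to be
justified in a stronger form, since squaring can remove the whole spectrum of
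excitations. Both conclusions about the particle, however, have to be corrected.

Let us recall what is known. Regular sets of constraints defining the same surface
are equivalent [2]. Irregular constraints were studied in [4, 5]. In particular,
Mi\v{s}kovi\'c and Zanelli [5] considered products of regular constraints and gave an
example in which a trajectory passes unharmed through the intersection of two
sheets. Our criterion tells, for squared primary constraints, exactly when this
is possible. The particle with signed torsion in $D=3$ was solved by Kuznetsov and
Plyushchay [6]; see also [7]. For arbitrary $D$ the Hamiltonian formalism was
considered in [8] and by Nersessian [9], who found the constraints and the
relations between the multipliers but did not integrate the equations. For an
action linear in the torsion alone, the solutions in four and five dimensions were
studied by Barros, Ferr\'andez, Javaloyes and Lucas [10], so integrability in that
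special case is not claimed here as new. The idea of getting quadratures from the
Poincar\'e invariants written in the Frenet frame is taken from [11, 12]. To our
knowledge, the model containing both curvature and torsion has not been integrated
for $D\geq4$, and its spectrum has not been determined.

The paper is arranged as follows. The second section contains the general
criterion and an example of total loss of solutions. In the third section the
squared system of the particle is reduced to three first-order equations. In the
fourth section we put $D=3$ and compare the result with [3]. In the fifth section
the equations are integrated and the spectrum is found for $D\geq4$. Section 6
contains concluding remarks.

\sect
Let $x(\tau)$ move in a $D$-dimensional space with a constant nondegenerate
metric. Let the Lagrangian depend on $q_i=d^{i-1}x/d\tau^{i-1}$, $i=1,\dots,N$, and
on $v=q_{N+1}=d^Nx/d\tau^N$. With the signs of [3], its extremals are the solutions
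of the Ostrogradsky equations
\begin{equation}\label{ostr}
\dot q_i=q_{i+1},\qquad \dot p_i=-p_{i-1}-\frac{\partial L}{\partial q_i},\qquad
p_N=-\frac{\partial L}{\partial v},\qquad p_0\equiv0 .
\end{equation}
The procedure in question squares the last equation and projects it onto linearly
independent vectors $n_j(q)$, $j=1,\dots,D-d$. Let $E(q)$ be their $d$-dimensional
orthogonal complement. We assume that on $E$ the metric is
$\epsilon\la\cdot,\cdot\ra$, where $\epsilon=\pm1$ and $\la\cdot,\cdot\ra$ is positive
definite, with norm $|\cdot|$. A subscript $E$ denotes orthogonal projection onto $E$.

Consider the Lagrangians
\begin{equation}\label{lagr}
L_b=-fv-h\la b,v_E\ra-U,\qquad L_\pm=-fv\mp h|v_E|-U .
\end{equation}
Here $h(q)$ and $U(q)$ are scalars, $f(q)\perp E$, and $b(q)\in E$ is a unit vector.
All these data are smooth, and $L_\pm$ are considered for $v_E\neq0$. When $d=1$,
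$L_b$ is the most general Lagrangian linear in $v$; we call $L_{-b}$ its mirror.

In every case $p_N=f+\epsilon hb$, where $b=\pm v_E/|v_E|$ for $L_\pm$. Hence $L_\pm$
and, for $d=1$, $L_{\pm b}$ all lead to the same squared constraints and canonical
Hamiltonian:
\begin{equation}\label{sq}
\chi_j=n_j(p_N-f)\approx0,\quad \phi=p_N^2-f^2-\epsilon h^2\approx0,\quad
H=U-\sum_{i<N}p_iq_{i+1}.
\end{equation}
The total Hamiltonian $H_T$ is $H$ plus a combination of $\chi_j$ and $\phi$. By a
{\it motion} we mean a locally absolutely continuous curve on the surface
$\chi_j=\phi=0$ which satisfies $\dot q=-\partial H_T/\partial p$,
$\dot p=\partial H_T/\partial q$ almost everywhere, the multipliers being locally
integrable functions of $\tau$. This includes continuous multipliers. All the
secondary constraints hold on a motion automatically.

Put $\xi=\epsilon(p_N)_E$ and $\Psi=(h^2-|\xi|^2)/2$. The function
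$\phi+2\epsilon\Psi$ is a combination of the $\chi_j$ with smooth coefficients.
After a redefinition of the multipliers we may therefore write
\[
H_T=H+\lambda^j\chi_j+\mu\Psi .
\]
Fix a point of the surface. There $\xi=hb$ with a unit vector $b\in E$, which is
arbitrary if $h=0$. Extend $b$ to a smooth unit field $b(q)\in E(q)$ near the point
and put $F=f+\epsilon hb$. Then, identically,
\[
\chi_j=n_j(p_N-F),\qquad h-\la b,\xi\ra=-b\,(p_N-F).
\]
The nonnegative function $|\xi|^2-\la b,\xi\ra^2$ vanishes at our point, and so does
its differential. Hence $d\Psi=h\,d(h-\la b,\xi\ra)$ there. Since $p_N=F$ at the
point, we obtain
\begin{equation}\label{key}
dH_T=dH-v\,d(p_N-F)=d\Bigl(-\sum_{i\leq N}p_iq_{i+1}-L_b\Bigr),\qquad
v=\mu hb-\lambda^jn_j ,
\end{equation}
where $v$ is held fixed in the differentiation. The Hamilton equations are thus,
point by point, the equations (\ref{ostr}) for $L_b$ together with
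\begin{equation}\label{ve}
v_E=\mu hb .
\end{equation}
Suppose that $v_E\neq0$ and let $\pm$ be the sign of $\la b,v_E\ra$. The nonnegative
function $|v_E|\mp\la b,v_E\ra$ of $(q,v)$ vanishes at the point considered.
Therefore $L_b$ has the same first derivatives there as $L_\pm$.

Equation (\ref{ve}) gives $|v_E|=|\mu h|$ on every motion. Conversely, take an
extremal on which $|v_E|\leq C(\tau)|h|$ with locally integrable $C$. Put
$\mu=\la b,v_E\ra/h$ where $h\neq0$ and $\mu=0$ elsewhere, and find $\lambda^j$ from
(\ref{key}). This produces a motion. Finally, where $h\neq0$ the vector $b=\xi/h$ is
continuous along a motion, so the signs above cannot jump. We arrive at the
following result.

\medskip\noindent
{\bf (A)} {\it An extremal $x(\tau)$ of $L_\pm$, or of $L_{\pm b}$ with $d=1$, is
reproduced by the squared constraints if and only if
\begin{equation}\label{crit}
|v_E|\leq C(\tau)\,|h|
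\end{equation}
along it for some locally integrable $C$. Conversely, consider a motion on an
interval where $h\neq0$. If $d=1$, it is an extremal of $L_b$ or of $L_{-b}$. For any
$d$, if $v_E$ is continuous and nonzero, it is an extremal of $L_+$ or of $L_-$.}
\medskip

In particular, nothing is lost when $h$ has no zeros. On the other hand, a smooth
extremal is lost if $h=0$ and $v_E\neq0$ at some $\tau_0$, because then
$|h|\leq{\rm const}\,|\tau-\tau_0|$.

The loss can be total. Take $N=1$ and the Euclidean plane, let $E$ be the first
axis, and put
\begin{equation}
L_b=-(x_1+x_2)\,\dot x_1-\tfrac12(x_1^2+x_2^2),\qquad h=x_1+x_2 .
\end{equation}
This is the harmonic oscillator, $\dot x_1=-x_2$, $\dot x_2=x_1$, with arbitrary
energy $H=U\geq0$. Its mirror rotates in the opposite sense. The energy is
conserved also in the squared system, so a motion with $H>0$ stays on a circle. It
cannot rest at one of the two points of the circle where $h=0$: we would have
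$v=p=0$, whereas (\ref{ostr}) gives $\dot p=\partial U/\partial x\neq0$. Between
these points it rotates with unit angular velocity. It cannot reach either of
them, since $\dot x_1/h$ has a simple pole there. Hence no motion with $H>0$ lasts
longer than half a period. For solutions defined at all times, squaring reduces
the energy spectrum $[0,\infty)$ to the single point $0$.

\sect
We turn to the particle with the action
\begin{equation}\label{act}
{\cal A}_\beta=-\int(m+\alpha k+\beta k_2)\,ds,\qquad m>0,\quad\beta\neq0,
\end{equation}
in Minkowski space of signature $(+,-,\dots,-)$ and dimension $D\geq3$. The world
line is time-like, $k>0$ is its curvature and $k_2>0$ its unsigned torsion. A prime
denotes $d/ds$. With the tangent $t=x'$ and the principal normal $n=t'/k$ we have
\[
q_2=\dot s\,t,\qquad q_3=\ddot s\,t+\dot s^2k\,n,\qquad
g\equiv(q_2q_3)^2-q_2^2q_3^2=\dot s^6k^2 .
\]
Let $E$ be the orthogonal complement of $q_2,q_3$. Then $|v_E|=\dot s^3kk_2$, and the
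Lagrangian in (\ref{act}) is $L_+$ with $N=3$, $\epsilon=-1$, $f=0$ and
\[
h=\beta\sqrt{q_2^2/g}=\frac{\beta}{\dot s^2k},\qquad
U=m\sqrt{q_2^2}+\alpha\frac{\sqrt g}{q_2^2}.
\]
For $D=3$ the model with signed torsion [3, 6] is $L_b$, where $b$ is fixed by
$\varepsilon_{\mu\nu\rho}t^\mu n^\nu b^\rho=1$. The squared constraints are those
of [3]:
\begin{equation}\label{con}
\phi_1=p_3^2+h^2\approx0,\qquad\phi_2=p_3q_2\approx0,\qquad\phi_3=p_3q_3\approx0 .
\end{equation}
Since $h$ has no zeros, by (A) they reproduce every extremal.

Let us find all the motions. For $H_T=H+\sum\mu_j\phi_j$ the equations are
$\dot q_1=q_2$, $\dot q_2=q_3$, $\dot p_1=0$ and
\begin{equation}\label{ham}
\begin{aligned}
\dot q_3&=-2\mu_1p_3-\mu_2q_2-\mu_3q_3,\\
\dot p_2&=-p_1+\partial(U+\mu_1h^2)/\partial q_2+\mu_2p_3,\\
\dot p_3&=-p_2+\partial(U+\mu_1h^2)/\partial q_3+\mu_3p_3 .
\end{aligned}
\end{equation}
The function $g$ is homogeneous of degree two in each of $q_2,q_3$ and does not
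change when a multiple of $q_2$ is added to $q_3$. Using this and differentiating
in turn $p_3q_2$, $p_3q_3$ and $p_2q_2$, we get
\begin{equation}\label{sec}
p_2q_2=0,\qquad p_2q_3=\alpha\sqrt g/q_2^2=\alpha\dot sk,\qquad p_1q_2=m\dot s .
\end{equation}

By (\ref{con}), $b=-p_3/h$ is a unit vector of $E$. Let ${\cal N}$ be the orthogonal
complement of $t,n,b$. Equation (\ref{ve}) and orthonormality give
\begin{equation}\label{fren}
t'=kn,\quad n'=kt+\kappa b,\quad b'=-\kappa n+\nu,\quad y'=\nabla y-\la y,\nu\ra b .
\end{equation}
Here $\kappa=2\mu_1h/(\dot s^3k)$, so that $|\kappa|=k_2$. Further, $\nu\in{\cal N}$,
$y(s)$ is any field in ${\cal N}$, and $\nabla y$ is the projection of $y'$ onto
${\cal N}$. The sign of $\kappa$ is not restricted.

The Hamiltonian is Poincar\'e invariant. Hence $P=p_1$ and $J=x\wedge P+\Sigma$,
where $\Sigma=q_2\wedge p_2+q_3\wedge p_3$, are conserved:
\begin{equation}\label{cons}
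P'=0,\qquad\Sigma'=-t\wedge P .
\end{equation}
From (\ref{sec}) and $p_3=-hb$ it follows that $Pt=m$ and
\[
\Sigma=-\alpha\,t\wedge n-\beta\,n\wedge b+t\wedge(\gamma b+\beta\eta)
\]
with some scalar $\gamma$ and some $\eta\in{\cal N}$. By (\ref{fren}),
\[
\Sigma'=n\wedge(k\gamma b+\beta k\eta-\beta\nu)
+t\wedge\bigl[(\gamma b+\beta\eta)'-(\alpha\kappa+\beta k)b\bigr].
\]
Comparison with (\ref{cons}) yields $\gamma=0$, $\nu=k\eta$, and then
\begin{equation}\label{PS}
P=mt+wb+z,\qquad\Sigma=-\alpha\,t\wedge n-\beta\,n\wedge b+\beta\,t\wedge\eta,
\end{equation}
\begin{equation}\label{wz}
w=\alpha\kappa+\beta k(1+|\eta|^2),\qquad z=-\beta\nabla\eta .
\end{equation}
The component of $P'=0$ along $n$ is $mk=\kappa w$. Its other components, together
with (\ref{wz}), give
\begin{equation}\label{sys}
w'=k\la z,\eta\ra,\qquad\nabla z=-kw\eta,\qquad\nabla\eta=-z/\beta .
\end{equation}
In particular, $w$ is locally Lipschitz. A zero of $w$ would then make
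$\kappa=mk/w$, and with it $\mu_1$, non-integrable. So $w$ has no zeros, and
\begin{equation}\label{kk}
k=\frac{w^2}{\alpha m+\beta w(1+|\eta|^2)}>0,\qquad\kappa=\frac{mk}{w}.
\end{equation}
These two relations correspond to the conditions on the multipliers found in [9].

Conversely, let a solution of (\ref{sys}), (\ref{kk}) be given, with $z,\eta$ written
in a $\nabla$-parallel orthonormal basis. Integrate the linear equations
(\ref{fren}) with $\nu=k\eta$, and $x'=t$. Put $\tau=s$ and
\begin{equation}\label{lift}
\begin{gathered}
p_1=mt+wb+z,\qquad p_2=-\alpha n+\beta\eta,\qquad p_3=-\beta b/k,\\
\mu_1=k^2\kappa/(2\beta),\qquad\mu_2=-k^2,\qquad\mu_3=-k'/k .
\end{gathered}
\end{equation}
At $q_2=t$, $q_3=kn$ one has
\[
\frac{\partial U}{\partial q_2}=(m-\alpha k)t,\quad
\frac{\partial U}{\partial q_3}=-\alpha n,\quad
\frac{\partial h^2}{\partial q_2}=0,\quad
\frac{\partial h^2}{\partial q_3}=\frac{2\beta^2n}{k^3}.
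\]
Then $p_1'=0$, and both sides of the three equations (\ref{ham}) equal, respectively,
\[
k^2t+k'n+k\kappa b,\qquad-\alpha kt+(\beta k-w)b-z,\qquad
\beta\Bigl(\frac{\kappa}{k}\,n+\frac{k'}{k^2}\,b-\eta\Bigr).
\]
Thus we obtain a motion.

A world line fixes $b$ up to sign. Reversing $b$ reverses $\kappa$ and $w=mk/\kappa$
but preserves $|\eta|=|\nu|/k$, which is incompatible with (\ref{wz}). So a world line
carries at most one motion. Since $\kappa$ has the sign of $w$, (A) now gives the
following.

\medskip\noindent
{\bf (B)} {\it For any $D\geq3$ the motions generated by the squared constraints
(\ref{con}) are exactly those described by (\ref{sys}), (\ref{kk}). They fall into two
disjoint classes. Those with $w>0$ are all the extremals of ${\cal A}_\beta$, and
those with $w<0$ are all the extremals of ${\cal A}_{-\beta}$.}

\sect
Let $D=3$. Then $z=\eta=0$, and $w$ is any nonzero constant with
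$\alpha m+\beta w>0$. The orientation
$\sigma=\varepsilon_{\mu\nu\rho}t^\mu n^\nu b^\rho=\pm1$ is arbitrary. For the mass
$M^2=P^2$ and, when $M^2\neq0$, the spin
$S=\varepsilon_{\mu\nu\rho}P^\mu J^{\nu\rho}/(2\sqrt{|M^2|})$, eq.~(\ref{PS}) gives
\begin{equation}\label{three}
M^2=m^2-w^2,\qquad S=-\sigma\,\frac{\beta m+\alpha w}{\sqrt{|M^2|}} .
\end{equation}
The model with signed torsion is the part $\sigma=1$, and there (\ref{three}) is the
spectrum known from [6, 7]. The model with unsigned torsion is the part $w>0$. The
squared system imposes neither restriction. For $|\beta|\sqrt{m^2-M^2}<\alpha m$ all
four combinations of $\sigma$ and ${\rm sign}\,w$ occur.

Thus, squaring keeps both branches of the Regge trajectory and adds their images
under $S\to-S$. For $\alpha>0$ the squared system is strictly larger than each of the
two models discussed in [3].

The source of the disagreement with [3] can be located. In its eqs.~(4.9), (4.10)
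the secondary constraints are taken to commute weakly with the primary ones. One
of the secondary constraints is $\psi=p_2p_3-\beta^2(q_2q_3)/g$. The gradients of
$h^2$ and $(q_2q_3)/g$ lie in the span of $q_2,q_3$ and so are weakly orthogonal to
$p_3$. With the bracket of [3] and eq.~(\ref{sec}) we find
\begin{equation}
(\psi,\phi_1)\approx p_2\,\frac{\partial h^2}{\partial q_3}
\approx\frac{2\beta^2(q_2^2)^2}{g^2}\,p_2q_3
\approx\frac{2\alpha\beta^2q_2^2}{g^{3/2}} .
\end{equation}
For $\alpha\neq0$ this does not vanish. The conservation of $\psi$ then fixes $\mu_1$
and does not give the constraint (4.11) of [3]. Indeed, on (\ref{lift}) the
expression set to zero there is
\[
p_1p_3+p_2^2+\alpha\frac{p_2q_3}{\sqrt g}+\beta^2\frac{q_3^2}{g}
=\frac{\alpha\beta m}{w}\neq0 .
\]
It is this extra constraint that selects one branch in [3].

\sect
Let now $D\geq4$. By (B) it suffices to consider $w>0$ for each sign of $\beta$, that
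is, the extremals of ${\cal A}_\beta$.

Define the square of a multivector by the Gram determinant. The Casimir functions
of the Poincar\'e group are
\[
M^2=P^2,\qquad W=(P\wedge J)^2,\qquad W_2=\tfrac14(P\wedge J\wedge J)^2 .
\]
Here $J$ may be replaced by $\Sigma$, and the higher invariants vanish because
$\Sigma$ has rank at most four. For $M^2>0$ we have $W=M^2(S_1^2+S_2^2)$ and
$W_2=M^2S_1^2S_2^2$, where $S_1,S_2$ are the spins in the rest frame. From (\ref{PS}),
\begin{align*}
P\wedge\Sigma={}&-(\beta m+\alpha w)\,t\wedge n\wedge b-\beta w\,t\wedge b\wedge\eta\\
&-\alpha\,t\wedge n\wedge z-\beta\,n\wedge b\wedge z+\beta\,t\wedge\eta\wedge z,\\
P\wedge\Sigma\wedge\Sigma={}&-2\beta^2\,z\wedge n\wedge b\wedge t\wedge\eta .
\end{align*}
The five terms in the first formula are mutually orthogonal. Put $a=\alpha m/\beta$
and define $\rho>0$, $r\geq0$, $\ell\geq0$ by
\begin{equation}\label{int}
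\rho^2=w^2+|z|^2,\quad r^2=(w+a)^2+w^2|\eta|^2,\quad
\ell^2=|z|^2|\eta|^2-\la z,\eta\ra^2 .
\end{equation}
Then $W=(\beta m+\alpha w)^2+\beta^2w^2|\eta|^2+(\alpha^2-\beta^2)|z|^2+\beta^2\ell^2$,
and hence
\begin{equation}\label{cas}
M^2=m^2-\rho^2,\quad W=(\beta^2-\alpha^2)M^2+\beta^2(r^2+\ell^2),\quad
W_2=\beta^4\ell^2 .
\end{equation}
So $\rho,r,\ell$ are integrals of motion equivalent to the Casimir functions. For
$D=4$ necessarily $\ell=0$.

Introduce the parameter $u$ by $du=k\,ds/w$, and put
\[
\Delta=w\bigl(a+w+w|\eta|^2\bigr)=r^2-a^2-aw .
\]
Then $k=w^3/(\beta\Delta)$, and the inequality in (\ref{kk}) reads $\beta\Delta>0$. In a
parallel basis (\ref{sys}) becomes
\begin{equation}\label{usys}
w_u=w\la z,\eta\ra,\qquad z_u=-w^2\eta,\qquad\eta_u=-\Delta z/w^2 .
\end{equation}
This system is regular and conserves (\ref{int}) for all $w>0$, whatever the sign of
$\Delta$. Since $|z|\leq\rho$ and $|\eta|\leq r/w$, a solution can cease to exist only
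when $w\to0$. From (\ref{int}) and (\ref{usys}) we get
\begin{equation}\label{quart}
w_u^2=Q(w)\equiv(\rho^2-w^2)\bigl(r^2-(w+a)^2\bigr)-\ell^2w^2,\qquad
w_{uu}=\frac12\frac{dQ}{dw}.
\end{equation}
Thus $w$ is an elliptic function of $u$, possibly degenerate. The proper time and
the Frenet curvatures of the world line are
\begin{equation}\label{curv}
s=\beta\int\frac{\Delta\,du}{w^2},\quad k=\frac{w^3}{\beta\Delta},\quad
k_2=\frac{mw^2}{\beta\Delta},\quad k_3=k\sqrt Y,\quad k_4=\frac{\ell}{|\beta|Y},
\end{equation}
where $Y(w)=|\eta|^2=\bigl(r^2-(w+a)^2\bigr)/w^2$. The last two formulas follow from
$k_3=|\nu|$ and $k_4=|\nabla(\eta/|\eta|)|$, the latter for $\eta\neq0$. By
(\ref{usys}), $z$ and $\eta$ stay in the span of their initial values. The world line
therefore lies in an affine subspace of dimension at most five, and at most four if
$\ell=0$.

We call a motion {\it complete} if it exists for all values of the proper time. The
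{\it spectrum} is the set of values of $(\rho,r,\ell)$ on complete motions. If $\Delta$
vanishes at a finite $u$ with $w>0$, the curvature becomes infinite at a finite $s$.
Hence a maximal solution of (\ref{usys}) gives a complete motion if and only if
$\beta\Delta>0$ throughout and the integral for $s$ diverges at both ends.

Put $w_-=-a-r$, $w_+=\min(\rho,\,r-a)$ and
\begin{equation}\label{G}
G(w)=(\rho^2-w^2)Y(w),\qquad
\frac{dG}{dw}=-2wY-\frac{2(\rho^2-w^2)\Delta}{w^3},
\end{equation}
so that $Q=w^2(G-\ell^2)$. By (\ref{int}), $w$ belongs to the set
\[
I=\{w>0:\ w_-\leq w\leq w_+,\ G(w)\geq\ell^2\}.
\]
Every point of $I$ is realized by some initial data, provided $\ell=0$ when $D=4$:
one chooses $|z|$, $|\eta|$ and the angle between $z$ and $\eta$ from (\ref{int}). We use
the usual properties of the one-dimensional motion (\ref{quart}). A constant solution
sits at a multiple root of $Q$. Any other solution runs through a whole interval on
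which $Q>0$; it turns back at a simple root and approaches a multiple root only as
$|u|\to\infty$. For $I$ to be nonempty we need $r>a$. There are two cases.

{\it The case $w_-\leq0$.} This means that $r>|a|$ or $r=-a>0$. The function
$\Delta(w)$ is linear, $\Delta(0)=r^2-a^2\geq0$ and $\Delta(r-a)=r(r-a)>0$. So
$\Delta>0$ on $(0,w_+]$, and motions exist only for $\beta>0$. By (\ref{G}), $G$
decreases strictly on $(0,w_+]$ from $+\infty$ to $0$. Therefore, for all $\rho>0$ and
$\ell\geq0$, $I$ is a nonempty interval $(0,w_2]$ with $Q>0$ inside.

At each end of a solution there are two possibilities. If $w\to w_2$ as
$|u|\to\infty$, then $s$ diverges because $\Delta(w_2)>0$. Otherwise $w\to0$. For
$r>|a|$ we have $Q(0)>0$, so $w$ vanishes at a finite $u_0$ like $|u-u_0|$, while
$\Delta(0)>0$. For $r=-a$ the root $w=0$ of $Q$ is simple, so $w$ vanishes like
$(u-u_0)^2$, while $\Delta=|a|w$. Either way $ds/du$ grows like $(u-u_0)^{-2}$ and $s$
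diverges. All these motions are complete.

{\it The case $w_->0$.} Now $a<0$, $r<|a|$ and
\[
\Delta=|a|(w-w_*),\qquad w_*=(a^2-r^2)/|a| .
\]
For $r=0$ we would have $w=w_*$ and $\Delta=0$. So $r>0$ and $w_-<w_*<|a|$. The set $I$
is nonempty if and only if $\rho\geq w_-$ and $\ell^2\leq\max_{[w_-,w_+]}G$. We claim
that then $I=[w_1,w_2]$, with $Q>0$ inside and $w_1<w_*$.

For $\ell=0$ this is clear, since $I=[w_-,w_+]$. For $\ell>0$ the quartic $Q$ is
negative at $w_\pm$ and positive at $\pm\infty$. It therefore has at most two roots,
counted with multiplicity, between $w_-$ and $w_+$, and these are $w_1$ and $w_2$. At
$w_1$ we have $dG/dw\geq0$, $Y>0$ and $\rho>w_1$. By (\ref{G}) this forces
$\Delta(w_1)<0$, which proves the claim.

If $w_1<w_2$, both roots are simple, with one exception: $\ell=0$ and
$w_2=\rho=|a|+r>w_*$. In the exceptional case there is the constant solution
$w=\rho$, $z=\eta=0$. It has $\Delta>0$ and is a complete motion exactly when
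$\beta>0$. Every other solution attains $w_1$, where $\Delta<0$, so it can be complete
only for $\beta<0$. If $w_*\in I$, it also attains $w_*$ and is not complete. If
$w_*\notin I$ and $\beta<0$, then $\beta\Delta/w^2$ has a positive lower bound on $I$
and the motion is complete.

Finally, $Y(w_*)=r^2/(a^2-r^2)>0$. The condition $w_*\notin I$ is thus equivalent to
$G(w_*)<\ell^2$; this covers also $w_*>\rho$, when $G(w_*)<0$. Collecting the two
cases, we obtain the spectrum.

\medskip\noindent
{\bf (C)} {\it Let $D\geq5$ and $a=\alpha m/\beta$. The masses and spins of the complete
extremals of ${\cal A}_\beta$ are given by (\ref{cas}), where $\rho>0$, $r\geq0$ and
$\ell\geq0$ take exactly the following values. For $\beta>0$,
\begin{equation}\label{sp1}
r>|a|,\qquad\mbox{or}\qquad r=-a>0,\qquad\mbox{or}\qquad
\ell=0,\ \ 0<r=\rho+a<-a .
\end{equation}
For $\beta<0$ and $\alpha>0$,
\begin{equation}\label{sp2}
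\begin{gathered}
0<r<|a|,\qquad\rho\geq|a|-r,\\
\frac{r^2\rho^2}{a^2-r^2}-\frac{r^2(a^2-r^2)}{a^2}<\ell^2\leq\max_{[w_-,w_+]}G .
\end{gathered}
\end{equation}
For $\beta<0$ and $\alpha\leq0$ the spectrum is empty. For $D=4$ the same holds with
$\ell=0$, and (\ref{sp2}) reduces to
\begin{equation}
0<|a|-r\leq\rho<|a|-r^2/|a| .
\end{equation}
The spectrum of the squared system (\ref{con}) is the union of the spectra of
${\cal A}_\beta$ and ${\cal A}_{-\beta}$.}
\medskip

Whenever it is nonempty, the spectrum contains an open set of values of $(M^2,W)$
for $D=4$, and of $(M^2,W,W_2)$ for $D\geq5$. Thus no relation between mass and spin
holds above three dimensions. For example, let $D=4$, $\alpha>0$, $\beta>0$, and write
$W=M^2S^2$. By (\ref{cas}) and (\ref{sp1}) the massive states are exactly those with
\begin{equation}
S>\beta,\qquad\frac{\alpha m}{\sqrt{S^2+\alpha^2-\beta^2}}<M<m .
\end{equation}
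Each admissible spin carries a whole interval of masses.

\sect
To conclude, let us see what becomes of the Regge trajectory (\ref{three}) in higher
dimensions. It is the curve $\ell=0$, $r=|\rho+a|$ in the spectrum, and it is realized
by the helices $w=\rho$, $z=\eta=0$ with $\beta(\rho+a)>0$. Linearization of
(\ref{usys}) about a helix gives $z_{uu}=\rho(\rho+a)z$. Deviations into the extra
dimensions therefore oscillate for $\beta<0$ and grow exponentially for $\beta>0$.

Squaring has two separate effects in the class (\ref{lagr}). Away from the zeros of
$h$ it joins the given Lagrangian with the one having the opposite sign of $h$. At
these zeros it removes precisely the extremals that violate (\ref{crit}). For the
particle with curvature and torsion only the first effect is present. The squared
constraints may be used there, provided one adds a single condition, which is
preserved in time: $\sigma=1$ for the signed torsion, or $w>0$ for the unsigned one.
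All these statements are classical; quantization has not been considered here.

\end{document}
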